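\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\then}{\underline{then}}
\newcommand{\Then}{\underline{Then}}
\newcommand{\when}{\underline{when}}
\newcommand{\rest}{{\restriction}}
\newcommand{\Reg}{{\rm Reg}}
\newcommand{\Ord}{{\rm Ord}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\hrtg}{{\rm hrtg}}
\newcommand{\otp}{{\rm otp}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\crit}{{\rm crit}}
\newcommand{\pcf}{{\rm pcf}}
\newcommand{\pstcf}{\text{\rm ps-tcf}}
\newcommand{\pspcf}{\text{\rm ps-pcf}}
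\newcommand{\AC}{{\rm AC}}
\newcommand{\ga}{{\mathfrak a}}
\newcommand{\gb}{{\mathfrak b}}
\newcommand{\cF}{{\mathscr F}}
\newcommand{\cP}{{\mathscr P}}

\begin{document}

\title{Pseudo pcf above the Kunen bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove from ZFC + I0$(\lambda)$, with no assumption on cardinal
arithmetic, that cofinally many regular cardinals of $L(V_{\lambda+1})$
below $\Theta$ are not cardinals in $V$. The reason is that in
$L(V_{\lambda+1})$ the pseudo true cofinality of a small ultraproduct of
regular cardinals determines the factors, up to fewer than $\lambda$
possibilities. The same holds in ZF + DC above a rank Berkeley cardinal.
In both settings the pcf form of Solovay's theorem fails, and so does
Shelah's bound $|\pcf(\ga)| \le |\ga|^{+3}$ for intervals.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}
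\bigskip

\noindent
\S0 \quad Introduction
\medskip

\noindent
\S1 \quad On fixed pseudo true cofinalities
\begin{enumerate}
\item[{}] [An embedding which fixes the pseudo true cofinality of a
product fixes almost all the factors, \ref{a4}. Hence few products share
a cofinality, \ref{a5}.]
\end{enumerate}
\medskip

\noindent
\S2 \quad Large pseudo powers
\begin{enumerate}
\item[{}] [We count products to get lower bounds on pseudo powers,
\ref{b3}, and on the size of the pseudo pcf of an interval, \ref{b5},
\ref{b6}.]
\end{enumerate}
\medskip

\noindent
\S3 \quad Comparing with a model of choice
\begin{enumerate}
\item[{}] [In \S(3A) we show that regular cardinals must be collapsed,
\ref{c1}. In \S(3B) we list what is left open.]
\end{enumerate}

\section{Introduction}

Let $V$ satisfy ZFC and let $N$ be one of its two standard choiceless
inner models: $L(\mathbb R)$ when that model satisfies AD, or
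$L(V_{\lambda+1})$ when I0$(\lambda)$ holds. Let $\Theta$ be the least
nonzero ordinal onto which $N$ cannot map $\mathbb R$, respectively
$V_{\lambda+1}$. In $N$ it is a regular limit of measurable cardinals.
It measures the effective size of the continuum, respectively of
$2^\lambda$, so one would like to know how much of the structure below
it can be genuine.

\begin{question}
\label{z1}
Can every regular cardinal of $N$ below $\Theta$ be a cardinal of $V$?
\end{question}

If $2^{\aleph_0}$, respectively $2^\lambda$, is small then the answer is
no, by counting. The issue is whether ZFC forbids this outright. For
$L(\mathbb R)$ the closest result known to us is due to Jackson. As we
recall it from the introduction of \cite{Wo1} (see also \cite{Ja}), it
assumes large cardinals and the saturation of the non-stationary ideal
on $\omega_1$. It concludes that either some regular cardinal of
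$L(\mathbb R)$ below $\Theta$ is collapsed or the pcf conjecture fails.
The proof rests on Jackson's analysis of measures under AD. There is no
such analysis for $L(V_{\lambda+1})$, and we know of no earlier result on
the question for that model. We settle this case, with no extra
hypothesis and no second alternative.

\begin{theorem}
\label{z2}
{\rm [ZFC + I0$(\lambda)$]} Cofinally many regular cardinals of
$L(V_{\lambda+1})$ below $\Theta$ are not cardinals in $V$.
\end{theorem}

We do not settle the case of $L(\mathbb R)$; see \S(3B).

The tool is Shelah's pseudo true cofinality \cite{Sh:955},
\cite[\S5]{Sh:938}, in which a scale is a sequence of \emph{sets} of
functions. Zapletal \cite{Za} proved Kunen's inconsistency theorem by
applying the embedding to a scale. In \S1 we note that his argument never
needs one function per level, so it applies to pseudo scales. These exist
with little choice, and the outcome is then a structure theorem in place
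of a contradiction. We pass from ``fixed pointwise'' to ``small'' as
Woodin does in proving that $\lambda^+$ is measurable in
$L(V_{\lambda+1})$ \cite{Wo2}; see also \cite{Go1}.

In \S2 we deal with a second question: do the ZFC upper bounds on pcf
survive above a Reinhardt cardinal? Large cardinals restore a good deal
of choice there \cite{Go1}, and by \cite{Sh:955} much of pcf theory needs
little choice. Nevertheless we show that the pcf form of Solovay's
theorem \cite{So} and Shelah's bound for intervals \cite{Sh:g} both
\emph{provably fail}. Earlier choiceless violations of such bounds, by
Gitik and Koepke \cite{GK} and by Dimonte \cite{Di2}, concern surjections
from a power set. Likewise Goldberg's results on the continuum problem
\cite{Go2} concern the sizes of power sets. Here it is cofinalities of
products of regular cardinals that are large. This is what allows a
comparison with $V$ in \S3. The idea of playing such cofinalities against
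the pcf theory of $V$ is Jackson's.

\begin{definition}
\label{z3}
1) $\Reg$ is the class of infinite regular cardinals, and $\hrtg(X)$ is
the least nonzero ordinal which is not a surjective image of $X$. The
axiom $\AC_X$ is choice for families indexed by $X$. Filters are proper.

\noindent
2) Let $D$ be a filter on $\nu$ and
$\bar\delta = \langle \delta_t : t<\nu\rangle \in {}^\nu\Reg$. Following
\cite{Sh:955}, a sequence $\langle \cF_\alpha : \alpha<\theta\rangle$
witnesses $\theta = \pstcf(\Pi\bar\delta,<_D)$ \when:
\begin{enumerate}
\item[(a)] $\theta \in \Reg$ and each $\cF_\alpha$ is a non-empty subset
of $\Pi\bar\delta$
\item[(b)] if $\alpha<\beta$, $f \in \cF_\alpha$ and $g \in \cF_\beta$
then $f <_D g$
\item[(c)] for every $g \in \Pi\bar\delta$ there are $\alpha<\theta$ and
$f \in \cF_\alpha$ with $g \le_D f$.
\end{enumerate}

\noindent
3) $\lim_D \bar\delta = \mu$ means that $\delta_t<\mu$ for all $t$, and
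$\{t : \delta_t>\beta\} \in D$ for all $\beta<\mu$.
\end{definition}

\begin{definition}
\label{z4}
[DC] Let $U$ be an $\aleph_1$-complete ultrafilter on $\nu$, so that
ultraproducts of ordinals by $U$ are well ordered.

\noindent
1) $\rk_U(\eta) = \otp({}^\nu\eta/U)$.

\noindent
2) For $\bar\delta \in {}^\nu\Reg$ let
$\theta_U(\bar\delta) = \cf(\otp(\Pi\bar\delta/U))$. An increasing
cofinal sequence of equivalence classes of this length witnesses
$\theta_U(\bar\delta) = \pstcf(\Pi\bar\delta,<_U)$.

\noindent
3) For a set $\ga \subseteq \Reg$ let
$\pspcf_U(\ga) = \{\theta_U(\bar\delta) : \bar\delta \in {}^\nu\ga\}$.
\end{definition}

\section{On fixed pseudo true cofinalities}

We treat two cases together.

\begin{hypothesis}
\label{a1}
$N$ is a model of ZF + DC, and one of the following holds.
\begin{enumerate}
\item[(A)] In $N$ the cardinal $\lambda$ is rank Berkeley: whenever
$\alpha<\lambda \le \beta$ there is an elementary
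$j:V_\beta \to V_\beta$ with $\alpha<\crit(j)<\lambda$. We let
$\Theta = \Ord$.
\item[(B)] $V$ satisfies ZFC and $N = L(V_{\lambda+1})$. Moreover
I0$(\lambda)$ holds: there is a non-trivial elementary $j:N \to N$ whose
critical sequence $\langle \kappa_n : n<\omega\rangle$ has limit
$\lambda$. We let $\Theta = \hrtg(V_{\lambda+1})^N$.
\end{enumerate}
Until \S3 all notions are computed in $N$.
\end{hypothesis}

A Reinhardt cardinal yields a rank Berkeley cardinal, see \cite{Go1}. We
quote the following results.

\begin{fact}
\label{a2}
1) (Goldberg \cite{Go1}) In case (A), $\Reg$ is a proper class.

\noindent
2) (Woodin \cite{Wo2}; see \cite{Di1}) In case (B), $N$ satisfies
DC$_\lambda$ and $|V_\lambda| = \lambda$. Also $\Theta$ is regular in $N$
and is a limit of regular cardinals of $N$.

\noindent
3) (Shelah \cite[5.9]{Sh:938}, with \cite[\S1]{Sh:955}) Assume
DC + $\AC_{\cP(\cP(\nu))}$, and let $\delta_t$ be regular and
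$\ge \hrtg(\cP(\cP(\nu)))$ for $t<\nu$. Then every $\aleph_1$-complete
filter on $\nu$ has an $\aleph_1$-complete extension $D$ for which
$\pstcf(\Pi\bar\delta,<_D)$ exists.
\end{fact}

Part (3) is used only in \ref{b3}, and is not needed for \ref{z2}.

\begin{observation}
\label{a3}
1) Some regular $\nu<\lambda$ carries an $\aleph_1$-complete ultrafilter
containing all end segments of $\nu$.

\noindent
2) If $\nu<\lambda$ \then\ $\hrtg(\cP(\cP(\nu)))<\lambda$.

\noindent
3) In case (B), if $0<\gamma<\Theta$ and $\nu<\lambda$ \then:
\begin{enumerate}
\item[(a)] $j \rest \gamma \in N$
\item[(b)] every function in $V$ from $\nu$ to $\gamma$ belongs to $N$
\item[(c)] in $N$ there is a map from $V_{\lambda+1}$ onto
${}^\nu\gamma$.
\end{enumerate}
\end{observation}

\begin{proof}
1) Let $\nu = \crit(j)$ for an embedding $j$ as in \ref{a1}, and use
$\{A \subseteq \nu : \nu \in j(A)\}$.

\noindent
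2) In case (B), $\lambda$ is a strong limit cardinal of $V$. In case (A)
take $j:V_\lambda \to V_\lambda$ with critical point $\kappa>\nu$. It is
the identity on $V_\kappa$. If $g$ mapped $\cP(\cP(\nu))$ onto $\kappa$,
then $j(g) = g$ would map it onto $j(\kappa)$, which is absurd.

\noindent
3) We have $j \rest V_\lambda \in V_{\lambda+1}$, and
$j(x) = \bigcup_n j(x \cap V_{\kappa_n})$ for $x \in V_{\lambda+1}$. So
$j \rest V_{\lambda+1} \in N$. Let $\pi \in N$ map $V_{\lambda+1}$ onto
$\gamma$. Clause (a) holds because $j(\pi(x)) = j(\pi)(j(x))$. By choice
in $V$, each $f:\nu \to \gamma$ has the form
$\langle \pi(x_t) : t<\nu\rangle$. The sequence
$\langle x_t : t<\nu\rangle$ is coded by
$\{(t,a) : a \in x_t\} \in V_{\lambda+1}$. Clauses (b) and (c) follow.
\end{proof}

The next proof is Zapletal's argument, run on a sequence of sets.

\begin{claim}
\label{a4}
\underline{The Fixed Factors Claim}

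\noindent
We have $\{t<\nu : j(\delta_t) = \delta_t\} \in D$ \when:
\begin{enumerate}
\item[(a)] in case (A), $M = V_\beta$ for a limit ordinal $\beta$ and
$j:M \to M$ is elementary and non-trivial; in case (B), $M = N$ and $j$
is as in \ref{a1}
\item[(b)] $D$ is a filter on $\nu<\crit(j)$
\item[(c)] $\gamma,\theta \in M$, $\gamma<\Theta$ and
$\bar\delta \in {}^\nu(\Reg \cap \gamma)$
\item[(d)] $\theta = \pstcf(\Pi\bar\delta,<_D)$ and
$j(\theta) = \theta$.
\end{enumerate}
\end{claim}

\begin{proof}
The model $M$ agrees with $N$ about regularity, about products of its
sequences of ordinals, and about witnesses as in \ref{z3}(2). Let
$\bar\cF = \langle \cF_\alpha : \alpha<\theta\rangle$ witness clause (d);
it belongs to $M$. By clause (b) we have $j(D) = D$, and
$j(f) = j \circ f$ for every function $f \in M$ with domain $\nu$. Hence
\begin{enumerate}
\item[$(*)_1$] each $j(\delta_t)$ is regular, and
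$j(\bar\cF) = \langle \cF'_\alpha : \alpha<\theta\rangle$ witnesses
$\theta = \pstcf(\prod_t j(\delta_t),<_D)$.
\end{enumerate}
Let $A = \{t : j(\delta_t)>\delta_t\}$. Let $g(t) = \sup j[\delta_t]$ for
$t \in A$, and $g(t) = 0$ otherwise.
\begin{enumerate}
\item[$(*)_2$] $g \in N$ and $g \in \prod_t j(\delta_t)$.
\end{enumerate}
[Why? We have $j \rest \gamma \in N$, trivially in case (A) and by
\ref{a3}(3) in case (B). For $t \in A$ the set $j[\delta_t]$ belongs to
$N$ and has order type $\delta_t$. So it is bounded in the larger regular
cardinal $j(\delta_t)$.]

So there are $\alpha<\theta$ and $f' \in \cF'_\alpha$ with $g \le_D f'$.
Take any $f \in \cF_{\alpha+1}$. Then $j(f) \in \cF'_{j(\alpha)+1}$ and
$j(\alpha)+1>\alpha$, hence
\begin{enumerate}
\item[$(*)_3$] $g <_D j \circ f$.
\end{enumerate}
But $j(f(t))<g(t)$ for every $t \in A$. So $\nu \setminus A \in D$.
\end{proof}

\begin{definition}
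\label{a4d}
Let $D$ be an $\aleph_1$-complete filter on $\nu$.

\noindent
1) $X_{D,\gamma,\theta} = \{\bar\delta \in {}^\nu(\Reg \cap \gamma) :
\theta = \pstcf(\Pi\bar\delta,<_D)\}$.

\noindent
2) By DC the order $<_D$ is well founded on $X_{D,\gamma,\theta}$. Let
$r_{D,\gamma,\theta}$ be its rank function there. Its range is an
ordinal, and it gives equal values to sequences which are equal modulo
$D$.
\end{definition}

Everything else rests on the following theorem.

\begin{theorem}
\label{a5}
\underline{The Small Fibre Theorem}

\noindent
Assume $\nu<\lambda$, $D$ is an $\aleph_1$-complete filter on $\nu$,
$\gamma<\Theta$ and $\theta \in \Reg$. \Then\ the range of
$r_{D,\gamma,\theta}$ is an ordinal $<\lambda$.
\end{theorem}

\begin{proof}
Assume there is a counterexample.
\begin{enumerate}
\item[$(*)_1$] There are a counterexample $(\nu,D,\gamma,\theta)$ and
$M,j$ as in \ref{a4}(a) such that $\nu<\crit(j)<\lambda$ and $j$ fixes
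$\lambda,\gamma,\theta$.
\end{enumerate}
[Why? In case (A) take any counterexample. Let $c$ code
$(\lambda,\gamma,\theta)$ by G\"odel pairing and let
$\beta = \omega \cdot (c+1)$. In $V_\beta$ the largest limit ordinal is
$\omega \cdot c$, so $\lambda,\gamma,\theta$ are definable there without
parameters. Any elementary $j:V_\beta \to V_\beta$ with
$\nu<\crit(j)<\lambda$ will do.

In case (B) we have $j(\lambda) = \lambda$. The least $\nu$ occurring in
a counterexample is definable in $N$ from $\lambda$, so $j$ fixes it. As
$j$ moves every ordinal in $[\kappa_0,\lambda)$, we get $\nu<\kappa_0$.
Take $D$ on $\nu$ occurring in a counterexample, so $j(D) = D$. Let
$(\gamma,\theta)$ be lexicographically least for $D$. This pair is
definable from $\lambda$ and $D$, so $j$ fixes it too.]

Let $\kappa = \crit(j)$ and $X = X_{D,\gamma,\theta}$. For
$\bar\delta \in X$ let
$r(\bar\delta) = \min\{r_{D,\gamma,\theta}(\bar\delta),\lambda\}$.
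\begin{enumerate}
\item[$(*)_2$] $j(X) = X$ and $j(r) = r$.
\end{enumerate}
[Why? Both belong to $M$ and are definable in $M$ from
$D,\lambda,\gamma,\theta$. For $r$, use the rank recursion cut off at
$\lambda$.]

As we have a counterexample, some $\bar\delta \in X$ has
$r(\bar\delta) = \kappa$. By $(*)_2$ we have $j(\bar\delta) \in X$ and
$r(j(\bar\delta)) = j(\kappa)$. By \ref{a4} we have
$j(\bar\delta) = \bar\delta$ modulo $D$. So $j(\kappa) = \kappa$, a
contradiction.
\end{proof}

\section{Large pseudo powers}

Without choice it is not clear that the cofinality of a product lies
above its factors. We first arrange this on a club.

\begin{definition}
\label{b1}
1) For $\eta<\Theta$ let $\rho(\eta)$ be the $\eta$-th member of $\Reg$.
By \ref{a2} we have $\eta \le \rho(\eta)<\Theta$.

\noindent
2) For an $\aleph_1$-complete filter $D$ on $\nu<\lambda$, let
$S_{D,\theta}$ be the class of $\mu<\Theta$ such that some
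$\bar\delta \in X_{D,\mu,\theta}$ has $\lim_D \bar\delta = \mu$.
\end{definition}

\begin{claim}
\label{b2}
There is a club $E$ of $\Theta$, consisting of cardinals $>\lambda$, such
that for $\mu \in E$:
\begin{enumerate}
\item[(a)] $\otp(\Reg \cap \mu) = \mu$
\item[(b)] if $\theta<\mu$ and $D$ is as in \ref{b1}(2) then
$S_{D,\theta} \subseteq \mu$
\item[(c)] if $\eta<\mu$ and $U$ is an $\aleph_1$-complete ultrafilter on
some $\nu<\lambda$ then $\rk_U(\eta)<\mu$.
\end{enumerate}
\end{claim}

\begin{proof}
First,
\begin{enumerate}
\item[$(*)_1$] each $S_{D,\theta}$ is bounded in $\Theta$.
\end{enumerate}
[Why? Fix $\gamma<\Theta$. Send $\mu \in S_{D,\theta} \cap \gamma$ to the
least value of $r_{D,\gamma,\theta}$ on a sequence with $D$-limit $\mu$.
A sequence with smaller limit is $<_D$-below any sequence with larger
limit, so this map is strictly increasing. By \ref{a5} we get
$\otp(S_{D,\theta} \cap \gamma)<\lambda$. Hence $S_{D,\theta}$ has order
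type $\le \lambda$. Now use Replacement in case (A) and the regularity of
$\Theta$ in case (B).]
\begin{enumerate}
\item[$(*)_2$] $\rk_U(\eta)<\Theta$ for $\eta<\Theta$ and $U$ as in
clause (c).
\end{enumerate}
[Why? In case (B) use \ref{a3}(3)(c). In case (A) there is nothing to
prove.]

For $\eta<\Theta$ let $h(\eta)$ be the supremum of $\rho(\eta)$, of all
$\sup S_{D,\theta}$ with $\theta \le \eta$, and of all $\rk_U(\eta)$. The
filters range over a subset of $V_\lambda$. So $h(\eta)<\Theta$, by
Replacement or by \ref{a2}(2). Let $E$ consist of the limit ordinals in
$(\lambda,\Theta)$ which are closed under $h$.
\end{proof}

Fix such an $E$. It has unboundedly many members of each regular
cofinality $<\lambda$.

\begin{theorem}
\label{b3}
Assume
\begin{enumerate}
\item[(a)] $\mu \in E$ and $\aleph_0<\nu = \cf(\mu)<\lambda$
\item[(b)] $\AC_{\cP(\cP(\nu))}$ holds (as it does in case (B)),
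\underline{or} $\nu$ is as in \ref{a3}(1)
\item[(c)] $P$ is the set of $\theta$ such that $\mu \in S_{D,\theta}$
for some $\aleph_1$-complete filter $D$ on $\nu$.
\end{enumerate}
\Then\ $P$ consists of at least $\mu$ regular cardinals, all above $\mu$.
So the pseudo power ${\rm pp}^*_\nu(\mu) = \sup P$ of \cite{Sh:955} is at
least $\mu^{+\mu}$.
\end{theorem}

\begin{proof}
No member of $P$ is below $\mu$, by \ref{b2}(b). Also $\mu \notin P$, as
$\mu$ is singular.

Let $\langle \mu_t : t<\nu\rangle$ be increasing with limit $\mu$ and
$\mu_0>\lambda$. For $\varepsilon<\mu$ let
$\delta^\varepsilon_t = \rho(\mu_t+\varepsilon)$. So
$\mu_t \le \delta^\varepsilon_t<\mu$, and $\bar\delta^\varepsilon$
increases with $\varepsilon$ in every coordinate. For $\theta \in P$ and
$i<\lambda$ let $Z_{\theta,i}$ be the set of $\varepsilon<\mu$ such that,
for some $\aleph_1$-complete filter $D$ on $\nu$,
\[
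\bar\delta^\varepsilon \in X_{D,\mu,\theta} \quad\text{and}\quad
r_{D,\mu,\theta}(\bar\delta^\varepsilon) = i.
\]
\begin{enumerate}
\item[$(*)_1$] The sets $Z_{\theta,i}$ cover $\mu$.
\end{enumerate}
[Why? Given $\varepsilon$, there is an $\aleph_1$-complete $D$ containing
the end segments of $\nu$ for which
$\theta = \pstcf(\Pi\bar\delta^\varepsilon,<_D)$ exists. This follows
from \ref{a2}(3) and \ref{a3}(2), or else from \ref{z4}(2). As
$\lim_D \bar\delta^\varepsilon = \mu$ we have $\theta \in P$. The rank is
$<\lambda$ by \ref{a5}.]
\begin{enumerate}
\item[$(*)_2$] $\otp(Z_{\theta,i})<\lambda$.
\end{enumerate}
[Why? Each $D$ contributes at most one $\varepsilon$, as the sequences
$\bar\delta^\varepsilon$ form a $<_D$-chain. Now use \ref{a3}(2).]

Send $\varepsilon$ to the least pair $(\theta,i)$ with
$\varepsilon \in Z_{\theta,i}$, together with its position in that set.
This maps $\mu$ one-to-one into $P \times \lambda \times \lambda$. As
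$\mu$ is a cardinal $>\lambda$, we get $|P| \ge \mu$.
\end{proof}

\begin{remark}
\label{b4}
In ZFC, Solovay's theorem gives $2^\mu = \mu^+$, hence
${\rm pp}(\mu) = \mu^+$, for every singular limit $\mu$ of supercompact
cardinals. In case (A), even if there is a proper class of supercompact
or extendible cardinals, its limit points meet $E$ in a club. So
\ref{b3} applies to a proper class of them.
\end{remark}

\begin{theorem}
\label{b5}
\underline{The Counting Theorem}

\noindent
Assume that $U$ is an ultrafilter on $\nu$ as in \ref{a3}(1), that
$\mu \in E$ has cofinality $\nu$, and that $\mu_* = |\rk_U(\mu)|$.

\noindent
1) If $\ga \subseteq \Reg$ is bounded in $\Theta$ and has order type
$\mu$, \then\ $|\pspcf_U(\ga)| = \mu_*$.

\noindent
2) $\mu<\mu_*<\Theta$ and $\otp(\Reg \cap \mu_*) = \mu_*$. In particular
$\mu_* = \aleph_{\mu_*}$.
\end{theorem}

\begin{proof}
1) Let $\ga \subseteq \gamma<\Theta$. The set ${}^\nu\ga/U$ is well
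ordered in type $\rk_U(\mu)$, and $\theta_U$ maps it onto
$\pspcf_U(\ga)$. So $|\pspcf_U(\ga)| \le \mu_*$. Consider the map
\[
\bar\delta/U \mapsto (\theta,\ r_{U,\gamma,\theta}(\bar\delta)),
\qquad\text{where } \theta = \theta_U(\bar\delta).
\]
It is one-to-one because distinct classes are $<_U$-comparable. By
\ref{a5} it goes into $\pspcf_U(\ga) \times \lambda$. As
$\mu_* \ge \mu>\lambda$, we get $|\pspcf_U(\ga)| \ge \mu_*$.

\noindent
2) We have $\mu_*<\Theta$ by \ref{b2}(c), applied to a larger member of
$E$. Apply part (1) to $\ga = \Reg \cap \mu$. Each member of
$\pspcf_U(\ga)$ is a regular cardinal $\le \rk_U(\mu)$, hence
$\le \mu_*$. So there are $\mu_*$ regular cardinals below $\mu_*$.

Lastly, let $\bar\delta \in {}^\nu\ga$ be increasing and cofinal in
$\mu$, so $\lim_U \bar\delta = \mu$. By \ref{b2}(b), and as $\mu$ is
singular, $\theta_U(\bar\delta)>\mu$. Hence $\mu_*>\mu$.
\end{proof}

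\begin{conclusion}
\label{b6}
Under \ref{a1} there are an interval $\ga$ of regular cardinals and an
$\aleph_1$-complete ultrafilter $U$ on a cardinal $\nu$ such that
$\nu<|\ga|<\min(\ga)$ and $|\pspcf_U(\ga)|$ is a fixed point of the
$\aleph$-function above $|\ga|$.

Hence, over ZF + DC, the bound $|\pspcf_U(\ga)| \le |\ga|^{+3}$ for all
such $\ga$ and $U$ already refutes rank Berkeley cardinals, and with them
Reinhardt cardinals.
\end{conclusion}

\begin{proof}
In \ref{b5} let $\ga$ consist of the first $\mu$ regular cardinals above
$\mu$.
\end{proof}

\section{Comparing with a model of choice}

\subsection*{(3A) Regular cardinals are collapsed}\

We need one theorem of ZFC.

\begin{fact}
\label{c0}
(Shelah \cite{Sh:g}; see \cite[\S7]{AM}) [ZFC] If $\gb$ is an infinite
interval of regular cardinals and $|\gb|<\min(\gb)$, then
$|\pcf(\gb)| \le |\gb|^{+3}$.
\end{fact}

\begin{theorem}
\label{c1}
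\underline{The Collapse Theorem}

\noindent
Cofinally many regular cardinals of $N$ below $\Theta$ are not cardinals
of $W$ \when:
\begin{enumerate}
\item[(a)] $N,\lambda,\Theta$ are as in \ref{a1}, and in $N$ we have an
ultrafilter $U$ on $\nu$ as in \ref{a3}(1)
\item[(b)] $W \supseteq N$ is a transitive model of ZFC with the same
ordinals
\item[(c)] for every $\gamma<\Theta$, each function in $W$ from $\nu$ to
$\gamma$ belongs to $N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Toward a contradiction, fix $\gamma_0<\Theta$ such that
\begin{enumerate}
\item[$\boxplus$] every regular cardinal of $N$ in $(\gamma_0,\Theta)$ is
a cardinal of $W$.
\end{enumerate}

\noindent
\underline{Stage A}: We work in $N$.

Choose $\mu \in E$ above $\gamma_0$ of cofinality $\nu$, and let $\mu_*$
be as in \ref{b5}. Choose $\zeta \in E$ above $\mu_*$ of cofinality
$\aleph_0$. Let $\ga$ consist of the first $\mu$ regular cardinals above
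$\zeta$, and let $\xi = \sup\ga$. So $\xi$ and $\rk_U(\xi)$ are below
$\Theta$.
\begin{enumerate}
\item[$(*)_1$] $\rk_U(\zeta) = \zeta$.
\end{enumerate}
[Why? As $U$ is $\aleph_1$-complete, each $f \in {}^\nu\zeta$ is bounded
below $\zeta$ on a set in $U$. So
$\rk_U(\zeta) = \sup\{\rk_U(\eta) : \eta<\zeta\}$, and \ref{b2}(c)
applies.]
\begin{enumerate}
\item[$(*)_2$] $\pspcf_U(\ga)$ is included in the interval
$(\zeta,\rk_U(\xi))$.
\end{enumerate}
[Why? Let $\bar\delta \in {}^\nu\ga$ and
$\theta = \theta_U(\bar\delta)$. The order $\Pi\bar\delta/U$ is
isomorphic to a proper initial segment of ${}^\nu\xi/U$, so
$\theta<\rk_U(\xi)$.

Let $\beta$ be least such that $\{t : \delta_t \le \beta\} \in U$, so
$\zeta<\beta \le \xi$. Suppose first that $\delta_t = \beta$ for almost
all $t$. Then $\beta$ is regular and $>\nu$, so the constant functions
are cofinal and $\theta = \beta>\zeta$. Otherwise, after a change on a
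null set, $\lim_U \bar\delta = \beta$, and so $\beta \in S_{U,\theta}$.
Then $\theta<\zeta$ contradicts \ref{b2}(b), and $\theta \ne \zeta$ as
$\zeta$ is singular.]

By $(*)_2$ and \ref{b5}(1),
\begin{enumerate}
\item[$(*)_3$] the regular cardinals of $N$ in $(\zeta,\rk_U(\xi))$ have
order type $\ge \mu_*$.
\end{enumerate}
\medskip

\noindent
\underline{Stage B}: We work in $W$.

By clause (c), $U$ is an ultrafilter on $\nu$ in $W$. For the same
reason, for $\eta<\Theta$ the order ${}^\nu\eta/U$ is the same as in $N$,
so it has type $\rk_U(\eta)$. Let $\gb$ be the set of regular cardinals
of $W$ in $(\zeta,\xi)$. Let $R$ be the set of regular cardinals of $W$
in $(\zeta,\rk_U(\xi))$.
\begin{enumerate}
\item[$(*)_4$] $\gb$ is an infinite interval of regular cardinals and
$|\gb| \le |\mu|<\min(\gb)$.
\end{enumerate}
[Why? A regular cardinal of $W$ is regular in $N$, so
$\gb \subseteq \ga$. By $\boxplus$ there are infinitely many cardinals in
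$(\zeta,\xi)$, hence infinitely many successor cardinals.]
\begin{enumerate}
\item[$(*)_5$] $\otp(R) \ge \mu_*$.
\end{enumerate}
[Why? By $\boxplus$ and $(*)_3$, the cardinals in $(\zeta,\rk_U(\xi))$
have order type $\ge \mu_*$. For each $i<\mu_*$ the $(i+1)$-th of them is
a successor cardinal, so it lies in $R$.]
\begin{enumerate}
\item[$(*)_6$] $R \subseteq \pcf(\gb)$.
\end{enumerate}
[Why? This is the no-hole argument, compare \cite[\S1]{Sh:955}. Let
$\theta \in R$. As $\theta<\rk_U(\xi)$, some $f \in {}^\nu\xi$ represents
the $\theta$-th member of ${}^\nu\xi/U$. As $\theta$ is a limit ordinal,
we may assume that every $f(t)$ is a limit ordinal. So $\prod_t f(t)/U$
has order type $\theta$.

Let $\sigma_t = \cf(f(t))$. Using choice, $\prod_t \sigma_t/U$ embeds
cofinally into $\prod_t f(t)/U$, so it has cofinality $\theta$. If
$\sigma_t \le \zeta$ for almost all $t$, then by $(*)_1$ this order has
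type $\le \zeta<\theta$, which is impossible. So $\sigma_t \in \gb$ for
almost all $t$, and without loss of generality for all $t$.

Let $U'$ be the ultrafilter on $\gb$ obtained from $U$ by the map
$t \mapsto \sigma_t$. Every member of $\gb$ is regular and $>\nu$. So
each function in $\prod_t \sigma_t$ is bounded by one whose value at $t$
depends only on $\sigma_t$. Hence $\theta = \cf(\Pi\gb/U')$.]

By $(*)_4$, $(*)_5$, $(*)_6$ and \ref{c0}, in $W$ we have
\[
|\mu_*| \le |\pcf(\gb)| \le |\mu|^{+3}.
\]
But by \ref{b5}(2) there are infinitely many regular cardinals of $N$
between $\mu$ and $\mu_*$. By $\boxplus$ they are all cardinals of $W$.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{z2}]
Apply \ref{c1} in case (B) with $W = V$. Clause (c) there holds by
\ref{a3}(3)(b).
\end{proof}

\begin{conclusion}
\label{c2}
Let $N$ satisfy ZF + DC, let $\lambda$ be rank Berkeley in $N$, and let
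$\nu<\lambda$ be measurable in $N$. Then every extension of $N$ to a
model of ZFC, with the same ordinals and no new $\nu$-sequences of
ordinals, collapses a proper class of regular cardinals of $N$.
\end{conclusion}

\begin{proof}
This is \ref{c1} in case (A).
\end{proof}

\subsection*{(3B) Concluding Remarks}\

\begin{remark}
\label{c3}
1) In case (B) the model $N$ satisfies $\AC_{\cP(\cP(Y))}$ for every
$Y \in V_\lambda$. So the choice assumptions of \cite[\S1]{Sh:955} hold
for all the index sets used here. By \ref{b6}, if I0 is consistent, that
much choice on the index set does not yield the bound \ref{c0}.

\noindent
2) In $L(\mathbb R)$ there is no embedding which fixes the index set
$\omega_1$ pointwise and behaves as in \ref{a4}. Also, $V$ has new
$\omega_1$-sequences. So neither \S1 nor \S(3A) carries over as it
stands, and Question \ref{z1} for $L(\mathbb R)$ is not answered here.
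\end{remark}

\begin{question}
\label{c4}
1) Can clause (c) be omitted from \ref{c1}?

\noindent
2) In \ref{b5}, is $\rk_U(\mu)$ itself a cardinal? Does \ref{a1} imply
that some successor cardinal of $N$ is singular, as happens under AD?
\end{question}

\end{document}
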